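\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Codd}{C_{\mathrm{odd}}}
\newcommand{\Cev}{C_{\mathrm{ev}}}
\newcommand{\Modd}{M_{\mathrm{odd}}}
\newcommand{\Mev}{M_{\mathrm{ev}}}
\newcommand{\nodd}[1]{\|#1\|_{\mathrm{odd}}}
\newcommand{\nev}[1]{\|#1\|_{\mathrm{ev}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds for the asymmetry of online Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd complexity $\Codd(x)$ is the size of a smallest program that predicts every odd bit of $x$
from the bits before it, and $\Cev(x)$ is the analogue for even bits. Bauwens proved that for each
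$\eps>0$ there is a $\delta>0$ such that both can exceed $(1-\eps)C(x)+\delta|x|$. His proof gives
$\delta\approx 2^{-4/\eps}$. We show that the best possible $\delta$ is $2^{-1/\eps}$, up to a factor
polynomial in~$\eps$. We also lower the upper bound on $(\Codd+\Cev-C)(x)/|x|$ from $0.491$ to $3/7$.
Over an alphabet of $q$ letters, we show that the asymptotic maximum of this ratio is $\log\ln q+o(1)$.
\end{abstract}

\section{Introduction}

Two chess players are asked to replay a famous game from memory. Both see the board, so each needs to
learn only one side's replies. It seems that the work is shared, and that together they memorize no more
than a single person who learns the entire game. For Shannon entropy this is true, by the chain rule.

\medskip
For an individual string $x$, the two efforts are measured by the online complexities $\Codd(x)$ and
$\Cev(x)$ of Chernov, Shen, Vereshchagin and Vovk~\cite{CSVV}. Building on a paradox of
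Muchnik~\cite{Muchnik}, Bauwens~\cite{Bauwens} showed that now the work need not be shared. For every
$\eps>0$ there are strings for which each of the two complexities exceeds $(1-\eps)C(x)+\delta|x|$, where
$C$ is Kolmogorov complexity and $\delta>0$ depends on~$\eps$.

How close to $C(x)$ can both complexities come? Theorem~\ref{th:main} answers this with a better
construction and a matching upper bound. For $n$-bit strings of complexity $k$ with
$\log^2 n\ll k\ll n$, the two players always save about $k/\log(n/k)$ bits on average, and for some strings neither
saves more.

A second question from~\cite{Bauwens} asks for the largest value of the gap $\Codd+\Cev-C$ per bit. That
paper places it between $\frac12\log\frac32\approx0.292$ and $0.491$, and we know of no later
improvement.\footnote{In~\cite{BM}, where additivity is proved for space-bounded online complexity, a lower bound is quoted
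as $n\log\frac43$. The corresponding theorem of~\cite{Bauwens} has $\frac n2\log\frac43$.}
Theorem~\ref{th:gap} lowers the upper bound to $3/7<0.429$. Theorem~\ref{th:alphabet} answers the
question asymptotically for large alphabets. For the binary alphabet we do not find the exact value, and we do not improve
the lower bound $0.292$.

\medskip
Muchnik's paradox is the existence of a non-random sequence on which no lower semicomputable
supermartingale succeeds by betting only on odd bits or only on even bits. Barmpalias and Liu~\cite{BL}
asked how small the effective Hausdorff dimension of such a sequence can be. They showed that the answer lies
between $1/2$ and $\log\sqrt3$. We raise the lower bound to $4/7$. (The upper bound of~\cite{Bauwens} yields
$0.509$ by the same argument.)

\medskip
Several ingredients come from earlier work. Our binary construction uses the two-bit strategy
of~\cite{Bauwens}, but controls the sum of two semimeasures, as in Muchnik's argument~\cite{Muchnik,BL},
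rather than their product. Lemma~\ref{lem:abel} abstracts the estimate of ``excesses'' in~\cite{Bauwens}.
Our main tool turns the problem into a martingale inequality by the minimax theorem. This is a known method
for online algorithms, see for example~\cite{KMPS}. The martingale quantity that appears is close to one that Qiu~\cite{Qiu}
studied for iterated $L_p(L_q)$ spaces, and the product construction in the appendix follows his.

\medskip
Section~\ref{sec:results} states the results, and Section~\ref{sec:semi} reduces them to statements about
semimeasures and a finite game. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds
for bitstrings. The appendix treats larger alphabets.

\section{Definitions and results}\label{sec:results}

Logarithms are binary, $C$ is plain Kolmogorov complexity, and $x_{1\dots i}=x_1\dots x_i$. For an optimal
machine $U$, let
\[
 \Codd(x)=\min\{|p| : U(p,x_{1\dots i-1})=x_i \text{ for all odd } i\le|x|\},
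\]
and define $\Cev$ in the same way with even $i$. For $n$-bit $x$, the definitions give
\begin{equation}\label{eq:trivial}
 \Codd(x),\,\Cev(x)\le C(x)+O(1),\qquad C(x)-O(\log n)\le(\Codd+\Cev)(x)\le n+O(1).
\end{equation}

\begin{theorem}\label{th:main}
Let $0<\eps\le1/2$.
\begin{enumerate}
\item[(a)] There is a sequence $\omega$ such that for all large $n$
\[
 \min(\Codd,\Cev)(\omega_{1\dots n})\ \ge\ (1-\eps)\,C(\omega_{1\dots n})+\tfrac16\,\eps\,2^{-1/\eps}\,n .
\]
For even $n$, the string $y=\omega_2\omega_1\dots\omega_n\omega_{n-1}$ satisfies $\Cev(y)=O(1)$ and
$\Codd(y)=C(\omega_{1\dots n})+O(\log n)$.
\item[(b)] Every $n$-bit string $x$ satisfies
\[
 \tfrac12(\Codd+\Cev)(x)\ \le\ (1-\eps)\,C(x)+1000\,\eps^{-2}\,2^{-1/\eps}\,n+O(\log n),
\]
where the constant in $O(\log n)$ does not depend on $\eps$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~1]{Bauwens} with $2^{-1/\eps}$ in place of the $2^{-4/\eps}$ that its proof
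provides. Part (b) shows that this exponent is optimal. The two coefficients of $n$ differ by a factor
$O(\eps^{-3})$. In terms of the complexity of the string, the trade-off reads as follows.

\begin{corollary}\label{cor:k}
Let $1\le k\le n/4$ be integers and $L=\log(n/k)$. Some $n$-bit $x$ satisfies $C(x)\le k+O(\log n)$ and
\[
 \min(\Codd,\Cev)(x)\ge k-\frac{k}{L-1}-O(\log n).
\]
Every $n$-bit $x$ with $C(x)\le k$ satisfies
\[
 \tfrac12(\Codd+\Cev)(x)\le k-\frac kL+O\Big(\frac{k\log L}{L^2}+\log n\Big).
\]
\end{corollary}

The constants in Theorem~\ref{th:main}(b) are too large to say much when $C(x)$ is near $n/2$. For that
range we use a different argument.

\begin{theorem}\label{th:gap}
For all large $n$ and all $n$-bit $x$,
\[
 (\Codd+\Cev)(x)\le\tfrac53\,C(x)+\tfrac1{21}\,n
 \qquad\text{and}\qquad
 (\Codd+\Cev-C)(x)\le\tfrac37\,n .
\]
\end{theorem}

\begin{corollary}\label{cor:dim}
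If $\liminf C(\omega_{1\dots n})/n<4/7$, then some lower semicomputable supermartingale that bets only on odd
bits, or only on even bits, is unbounded on $\omega$.
\end{corollary}

The definitions make sense for strings over any alphabet $\Sigma$ with $q\ge2$ letters. Programs remain
binary, and constants in $O(\log n)$ may depend on $q$. Let $G_q(n)$ be the maximum of $\Codd+\Cev-C$ on $\Sigma^n$.
The obvious bound is $G_q(n)\le\frac n2\log q+O(1)$. The true rate is exponentially smaller.

\begin{theorem}\label{th:alphabet}
The limit $\gamma_q=\lim_n G_q(n)/n$ exists for every $q\ge2$. As $q\to\infty$,
\[
 \gamma_q=\log\big(\ln q+O(\ln\ln q)\big).
\]
\end{theorem}

For bitstrings we now have $\frac12\log\frac32\le\gamma_2\le\frac37$. Whether the left inequality is an
equality remains open.

\section{Online semimeasures}\label{sec:semi}

We view strings over $\Sigma$ as nodes of a tree. The \emph{odd player moves} at $v$ if $|v|+1$ is odd, and
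otherwise the even player moves. An \emph{odd semimeasure} is a function $P$ from strings to $[0,1]$ with
$\sum_aP(va)\le P(v)$ where the odd player moves, and $P(va)=P(v)$ for all letters $a$ elsewhere. It is an
\emph{odd measure} if these inequalities are equalities and its value at the root is~$1$. A measure of
\emph{depth} $n$ is defined only on strings of length at most~$n$. Even semimeasures and measures are defined
symmetrically. If $A$ is an odd measure and $B$ is an even measure, induction on $j$ gives
\begin{equation}\label{eq:one}
 \sum_{|v|=j}A(v)B(v)=1 .
\end{equation}

We use the online coding theorem~\cite{CSVV}. It states that there is a lower semicomputable odd semimeasure
$\Modd$ that dominates all others up to constant factors, that
\[
 -\log\Modd(x)=\Codd(x)+O(\log\Codd(x)),
\]
and that the same holds in the even case. (For $q>2$, write each letter as a block of bits.)

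For $f:\Sigma^n\to[0,\infty)$, define $\nodd f$ by evaluating the tree from the leaves to the root, taking
sums where the odd player moves and maxima elsewhere. Then
\begin{equation}\label{eq:norm}
 \nodd f=\max_B\sum_xf(x)B(x),
\end{equation}
where $B$ ranges over even measures, and the maximum is attained by a $0/1$-valued one. The norm $\nev\cdot$ is
defined symmetrically. Every odd semimeasure has odd norm at most $1$ on $\Sigma^n$.

\begin{lemma}\label{lem:coding}
Suppose that $f:\Sigma^n\to[0,\infty)$ is enumerated from below by a program of size $O(\log n)$, and that
$\nodd f\le2^d$ for an integer $0\le d\le O(n)$. Then $\Codd(x)\le d-\log f(x)+O(\log n)$. The same holds in the
even case.
\end{lemma}

\begin{proof}
Evaluate the tree for $2^{-d}f$. Then replace the value of each child of a maximum node by the value of that node.
The result is a lower semicomputable odd semimeasure that dominates $2^{-d}f$. It has a program of size
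$O(\log n)$, so $\Modd$ dominates it up to a factor polynomial in $n$.
\end{proof}

\paragraph{A finite game.}
Fix $n$ and $1\le K\le q^n$. A \emph{play} is a sequence $x^1,\dots,x^K$ of distinct strings in $\Sigma^n$. A
\emph{rule} $\lambda$ assigns a positive real to every nonempty initial segment of a play. A rule and a play
define two functions,
\[
 f(x^i)=\lambda(x^1,\dots,x^i),\qquad g(x^i)=1/f(x^i),
\]
which are zero outside the play. The \emph{cost} is $\nodd f+\nev g$. Let $D(n,K)$ be the infimum over rules of
the maximal cost of a play. It is nondecreasing in $K$, and $2\le D(n,K)\le2K$.

\begin{proposition}\label{prop:game}
\begin{enumerate}
\item[(a)] If $x\in\Sigma^n$ and $K=\min(2^{C(x)+1},q^n)$, then
$(\Codd+\Cev)(x)\le2\log D(n,K)+O(\log n)$.
\item[(b)] For each $K\le q^n$, some $x\in\Sigma^n$ satisfies $C(x)\le\log K+O(\log n)$ and
$(\Codd+\Cev)(x)\ge2\log D(n,K)-O(\log n)$.
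\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $d=\lceil\log D(n,K)\rceil+1$. Given $n$, $C(x)$ and $d$, we can search for a rational rule with cost
below $2^d$ on all plays. Apply it to an enumeration of the strings in $\Sigma^n$ of complexity at most $C(x)$.
Since $f(x)g(x)=1$, Lemma~\ref{lem:coding} gives the bound.

(b) We may replace $K$ by $\min(2^{\lceil\log K\rceil},q^n)$, so that $K$ has a description of size $O(\log n)$.
Let $d=\lfloor\log D(n,K)\rfloor-2$. We may assume $d\ge0$. In the following game, Alice names the strings of a play
one at a time. Bob answers each string $x$ with an integer $a\in[-d,d]$, which sets $f(x)=2^a$ and $g(x)=2^{-a}$.
He wins if $\nodd f\le2^d$ and $\nev g\le2^d$ at the end. A winning strategy for Bob would be a rule of cost at most
$2^{d+1}<D(n,K)$. The game is finite, so Alice has a winning strategy, and exhaustive search finds one.

Run this strategy. When Alice names $x$, wait until the enumerations of $\Modd$ and $\Mev$ reveal an
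$a\in[-d,d]$ with $2^d\Modd(x)>2^a$ and $2^d\Mev(x)>2^{-a}$, and answer with $a$. If all waits ended, Bob would
win. So the wait is infinite for some $x$, and this $x$ is determined by $n,K,d$ and its position in the play.
Moreover $\Modd(x)\Mev(x)\le2^{1-2d}$, since otherwise the integer $a$ with $2^a<2^d\Modd(x)\le2^{a+1}$ would end
the wait. The coding theorem finishes the proof.
\end{proof}

A \emph{random play} consists of a finite probability space with a filtration
$\mathcal F_1\subseteq\dots\subseteq\mathcal F_K$, a play in which $x^i$ is $\mathcal F_i$-measurable, a random
odd measure $A$ and a random even measure $B$. Put $A_i=\E[A\mid\mathcal F_i]$ and $B_i=\E[B\mid\mathcal F_i]$.
The \emph{weight} of the $i$-th string is $w_i=A_i(x^i)B_i(x^i)$.

\begin{proposition}\label{prop:dual}
$D(n,K)$ is the maximum of $2\,\E\sum_{i\le K}\sqrt{w_i}$ over all random plays.
\end{proposition}

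\begin{proof}
Take any rule and any random play. The number $f(x^i)$ is $\mathcal F_i$-measurable. By~\eqref{eq:norm}, the
expected cost is at least
\begin{equation}\label{eq:cost}
 \E\sum_i\Big(f(x^i)B(x^i)+\frac{A(x^i)}{f(x^i)}\Big)
 =\E\sum_i\Big(f(x^i)B_i(x^i)+\frac{A_i(x^i)}{f(x^i)}\Big)\ \ge\ 2\,\E\sum_i\sqrt{w_i}.
\end{equation}
For the converse, consider distributions $\mu$ on the finitely many triples of a play and $0/1$-valued measures
$A,B$. Let $\phi(\lambda,\mu)$ be the left side of~\eqref{eq:cost}. By~\eqref{eq:norm},
$D(n,K)=\inf_\lambda\max_\mu\phi$. The function $\phi$ is continuous, convex in $\lambda$ and linear in $\mu$.
The rules form a convex set and the distributions form a compact convex set. Under these conditions the minimax
theorem~\cite{Sion} gives $\inf_\lambda\max_\mu\phi=\max_\mu\inf_\lambda\phi$.

Fix a maximizing $\mu$, and let $\mathcal F_i$ be generated by $x^1,\dots,x^i$. The values of a rule on different
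initial segments can be chosen independently, and $\inf_{s>0}(sb+a/s)=2\sqrt{ab}$. Hence
$\inf_\lambda\phi(\lambda,\mu)=2\,\E\sum_i\sqrt{w_i}$.
\end{proof}

Until the appendix, the alphabet is binary. The results for bitstrings follow from three propositions.

\begin{proposition}\label{prop:lower}
For each rational $\delta\in(0,1/2]$ there are a sequence $\omega$, a lower semicomputable function $P\ge0$ with
$\sum_{|x|=2m}P(x)\le1$ for all $m$, and a partial computable $F$, with the following properties. If exactly $j$ of
the blocks $\omega_1\omega_2,\dots,\omega_{2m-1}\omega_{2m}$ equal $00$, then
\[
 P(\omega_{1\dots2m})=\delta^j(1-\delta)^{m-j},\qquad
 (\Modd+\Mev)(\omega_{1\dots2m})\le2^{j+1}P(\omega_{1\dots2m}).
\]
Also $F(\omega_{1\dots2m},\omega_{2m+2})=\omega_{2m+1}$. Programs for $P$ and $F$ can be computed from $\delta$.
\end{proposition}

\begin{proposition}\label{prop:upper}
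For all $0<\eps\le1/2$, all $n$ and all $K\le2^n$,
\[
 \log D(n,K)\le(1-\eps)\log K+1000\,\eps^{-2}2^{-1/\eps}n+3 .
\]
\end{proposition}

\begin{proposition}\label{prop:cube}
When distinct $n$-bit strings $x^1,x^2,\dots$ arrive, one can compute positive reals $f(x^t)$ and $g(x^t)$ from
$x^1,\dots,x^t$ such that
\[
 f(x^t)g(x^t)=(30/31)^n\,t^{1/3},
\]
and such that after $t$ arrivals $\nodd f\le t$ and $\nev g\le t$. (Both functions are zero on strings that have
not arrived.)
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (b) is Proposition~\ref{prop:game}(a) combined with Proposition~\ref{prop:upper}.

For (a), apply Proposition~\ref{prop:lower} with $\delta=2^{-\lceil1/\eps\rceil-1}$. Let $n=2m$,
$x=\omega_{1\dots n}$ and $\ell=-\log P(x)$. Then $C(x)\le\ell+O(\log n)$, and both online complexities are at least
\[
 \ell-j-O(\log n)=(1-\eps)\ell+(\eps\ell-j)-O(\log n).
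\]
A block $00$ contributes $\eps\log(1/\delta)-1\ge\eps$ to $\eps\ell-j$. Any other block contributes
$-\eps\log(1-\delta)$. Both amounts are at least $\eps\delta\log e$, and $\delta>2^{-1/\eps}/4$. So
$\eps\ell-j\ge0.18\,\eps2^{-1/\eps}n$. As $0.18>1/6$, the inequality follows for large even $n$. It follows for
large odd $n$ too, because one more bit changes each complexity by $O(\log n)$. The function $F$ shows that
$\Cev(y)=O(1)$, and then \eqref{eq:trivial} gives the value of $\Codd(y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
For the upper bound, put $1/\eps=L+4\log L$ in Theorem~\ref{th:main}(b).

For the lower bound, use Proposition~\ref{prop:lower} with $\delta=2k/n$, so that $\log(1/\delta)=L-1$. Each block
multiplies $P$ by at most $1-\delta$, and $(1-\delta)^{\lfloor n/2\rfloor}\le2^{-k}$. So the shortest prefix $z$ of
even length with $P(z)\le2^{-k}$ has $|z|\le n$. It satisfies $P(z)>\delta2^{-k}$. Hence $C(z)\le k+O(\log n)$, and
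$z$ has $j<k/(L-1)+1$ blocks $00$. Both online complexities of $z$ are at least $k-j-O(\log n)$. Padding $z$ with
zeros to length $n$ does not decrease them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap} and Corollary~\ref{cor:dim}]
Enumerate the $n$-bit strings of complexity at most $C(x)$, and let $x$ be the $t$-th, so $t<2^{C(x)+1}$. Apply
Proposition~\ref{prop:cube}, but stop after $2^{\lceil\log t\rceil}$ strings. Write $S=(\Codd+\Cev)(x)$.
Lemma~\ref{lem:coding} gives
\[
 S\le2\log t-\tfrac13\log t+n\log\tfrac{31}{30}+O(\log n)\le\tfrac53C(x)+n\log\tfrac{31}{30}+O(\log n).
\]
Since $\log\frac{31}{30}<0.0474<\frac1{21}$, the first inequality follows. For the second, use $S\le n+O(1)$:
\[
 S-C(x)=\tfrac25S+\tfrac35\big(S-\tfrac53C(x)\big)\le\big(\tfrac25+\tfrac35\cdot0.0474\big)n+O(\log n).
\]
The coefficient of $n$ is less than $3/7$.

For the corollary, note that $\frac53\cdot\frac47+\frac1{21}=1$. So there is an $\eta>0$ with
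$(\Codd+\Cev)(\omega_{1\dots n})\le(1-\eta)n$ for infinitely many $n$. The supermartingales
$2^{\lceil|x|/2\rceil}\Modd(x)$ and $2^{\lfloor|x|/2\rfloor}\Mev(x)$ each bet on one parity. By the coding theorem
their product is unbounded on $\omega$, so one of them is unbounded.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

The idea is visible on two bits. Suppose that an odd and an even semimeasure have total value at most $1$ at
the root. We put mass $\delta$ on $00$. If neither semimeasure ever exceeds $\delta$ there, their sum at $00$ is at
most $2\delta$. Otherwise one of them has spent more than $\delta$, and we put the remaining mass $1-\delta$ on a leaf
that does not benefit from this expense. So we lose a factor $2$ on $00$ and nothing elsewhere.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $A=\Modd/2$ and $B=\Mev/2$. We \emph{activate} some strings $x$ of even length, and give them a mass $P(x)$ and
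a threshold $t(x)$. All other strings have mass zero. The empty string is active, with mass and threshold~$1$.

When $x$ becomes active, we activate $x00$ with mass $\delta P(x)$ and threshold $2\delta t(x)$. We also start
enumerating $A$ and $B$ from below, until one of the inequalities
\[
 A(x0)>\delta t(x),\qquad B(x00)>\delta t(x)
\]
is confirmed. If the left one is confirmed first, we activate $x11$. If the right one is confirmed first, we activate
$x01$. In either case the new string gets mass $(1-\delta)P(x)$ and threshold $(1-\delta)t(x)$. The function $P$ is lower
semicomputable, and the masses of the two-bit extensions of $x$ sum to at most $P(x)$.

Define $\omega$ blockwise. A prefix $x$ is extended to $x11$ or $x01$ if one of these is ever activated, and to
$x00$ otherwise. We show by induction that $A(x)+B(x)\le t(x)$ for the prefixes $x$ of even length. This holds at the
root. For the next block there are three cases.
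\begin{itemize}
\item Block $11$. Then $A(x11)=A(x1)\le A(x)-\delta t(x)$ and $B(x11)\le B(x)$.
\item Block $01$. Then $A(x01)\le A(x)$ and $B(x01)\le B(x0)-\delta t(x)=B(x)-\delta t(x)$.
\item Block $00$. Then $A(x00)=A(x0)\le\delta t(x)$ and $B(x00)\le\delta t(x)$.
\end{itemize}
In each case the sum is at most the new threshold. Since $t(x)=2^jP(x)$, the required inequality follows.

Finally, if the second bit of a block is $0$, so is the first. If it is $1$, the function $F$ simulates the
construction until $x11$ or $x01$ is activated.
\end{proof}

\section{Proofs of upper bounds}\label{sec:upper}

\subsection{Proof of Proposition~\ref{prop:upper}}

We first explain where the exponent comes from. Suppose that at some moment $A(v)+B(v)$ is noticeably larger than
$1$. Then $v$ has a noticeable chance to lie on the path that the two measures finally generate together. So on average
only a bounded number of nodes on each level ever reach this state. At all other nodes, $A(v)B(v)$ is at most about
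$1/4$. Raising this to the power $1/(2\eps)$ gives $2^{-1/\eps}$.

Let $\beta=1/(2\eps)\ge1$, and define
\[
 W(n)=\sup\ \E\sum_{|x|=n}\ \sup_{t\ge0}\big(A_t(x)B_t(x)\big)^\beta .
\]
The outer supremum is over all pairs of martingales $(A_t)_{t\ge0}$ and $(B_t)_{t\ge0}$ with continuous paths and a
common filtration, whose values are odd and even measures of depth $n$. These martingales are bounded, so they have
limits $A_\infty,B_\infty$. By symmetry, $W(n)$ does not change if the even player moves first.

\begin{lemma}\label{lem:W}
$W(n)\le10\beta\,(1+\eta)^n$, where $\eta=2000\,e\,\beta^3\,4^{-\beta}$.
\end{lemma}

\begin{proof}
Fix a pair of martingales, and let $h=1/(10\beta)$. Call a node $u$ \emph{heavy at time $t$} if
$A_t(u)+B_t(u)\ge1+h$. The root is always heavy. Let $T_u\in[0,\infty]$ be the first time at which $u$ is heavy.

\emph{Few nodes become heavy.} For $a,b\in[0,1]$ we have $ab\ge\max(0,a+b-1)$. By optional stopping,
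\[
 h\Pr[T_u<\infty]\le\E\big[(A_\infty(u)+B_\infty(u)-1)\,1_{T_u<\infty}\big]\le\E\big[A_\infty(u)B_\infty(u)\big].
\]
So \eqref{eq:one} gives, for every level $j$,
\begin{equation}\label{eq:heavy}
 \sum_{|u|=j}\Pr[T_u<\infty]\le1/h .
\end{equation}

\emph{Few epochs.} Let $v$ be a child of $u$. Put $s_0=T_u$. Let $s_{i+1}$ be the first time after $s_i$ at which
$A_t(v)$ or $B_t(v)$ differs by $h$ from its value at time $s_i$, or $\infty$ if there is no such time. We call
$[s_i,s_{i+1}]$ the $i$-th \emph{epoch} of $v$. Martingale increments are orthogonal, and a variable with values in $[0,1]$ has
variance at most $1/4$. So, conditionally on $T_u<\infty$, the squared increments of $A_t(v)$ and $B_t(v)$ over all
epochs have expected sum at most $1/2$. Each epoch that ends contributes at least $h^2$. Hence
\begin{equation}\label{eq:epochs}
 \sum_{i\ge0}\Pr[s_i<\infty]\le\Big(1+\frac1{2h^2}\Big)\Pr[T_u<\infty]\le h^{-2}\Pr[T_u<\infty].
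\end{equation}

\emph{The contribution of one epoch.} Let $H_{v,i}$ be the event that $s_i<\infty$ and
$A_{s_i}(v)+B_{s_i}(v)<1+3h$. We claim that
\begin{equation}\label{eq:restart}
 \E\Big[1_{H_{v,i}}\sum_{|z|=n-|v|}\ \sup_{s_i\le t\le s_{i+1}}\big(A_t(vz)B_t(vz)\big)^\beta\Big]
 \le e\,4^{-\beta}\,W(n-|v|)\,\Pr[H_{v,i}] .
\end{equation}
Condition on $H_{v,i}$, an event known at time $s_i$. Put $a=A_{s_i}(v)+h$ and $b=B_{s_i}(v)+h$. By continuity,
$A_t(v)\le a$ and $B_t(v)\le b$ throughout the epoch. Fix a measure $V$ of the odd player on the subtree rooted at $v$.
With $\tau=\min(s_i+t,s_{i+1})$, define
\[
 A'_t(z)=\frac{A_\tau(vz)}a+\Big(1-\frac{A_\tau(v)}a\Big)V(z),
\]
and define $B'_t$ similarly, using $b$. These are continuous martingales for the filtration shifted by $s_i$. Their
values are measures of the two players on the subtree, and
$A_\tau(vz)B_\tau(vz)\le ab\,A'_t(z)B'_t(z)$. Finally $a+b\le1+5h$, so
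\[
 (ab)^\beta\le(1+5h)^{2\beta}4^{-\beta}\le e\,4^{-\beta}.
\]
The definition of $W(n-|v|)$ now gives~\eqref{eq:restart}.

\emph{Summing up.} Consider a leaf $x$ and a time $t$. If $x$ is heavy at time $t$, then $T_x<\infty$, and we bound
$(A_t(x)B_t(x))^\beta$ by $1$. Otherwise, let $v$ be the shortest prefix of $x$ that is not heavy at time $t$. Its parent
is heavy, so $t$ lies in some epoch $i$ of $v$. Since $A_t(v)+B_t(v)<1+h$, the event $H_{v,i}$ holds. Therefore
$\sup_t(A_t(x)B_t(x))^\beta$ is at most $1_{T_x<\infty}$ plus the terms for $x$ in~\eqref{eq:restart}, summed over all
nonempty prefixes $v$ of $x$ and all $i$. Every node has two children, so \eqref{eq:heavy}--\eqref{eq:restart} give
\[
 W(n)\le\frac1h+\sum_{j=1}^n2h^{-3}e\,4^{-\beta}\,W(n-j)=10\beta+\eta\sum_{j=0}^{n-1}W(j).
\]
The lemma follows by induction from $W(0)=1$.
\end{proof}

Now take a random play that attains the maximum in Proposition~\ref{prop:dual}. Its martingales can be embedded in
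continuous ones. To do so, split each step of the finite filtration into binary decisions, and disclose a decision of
probability $p$ by running a Brownian motion from $p$ until it hits $0$ or $1$. The continuous martingales pass through
all the values $(A_i,B_i)$. The strings $x^i$ are distinct, so $\E\sum_iw_i^\beta\le W(n)$. H\"older's inequality gives
\[
 D(n,K)=2\,\E\sum_{i\le K}w_i^{1/2}\le2K^{1-\eps}\,W(n)^{\eps}.
\]
By Lemma~\ref{lem:W}, $\eps\log W(n)\le\eps\log(5/\eps)+\eps\eta n\log e$. The first term is less than $2$. The second
equals $250\,e\log e\cdot\eps^{-2}2^{-1/\eps}n$, and $250\,e\log e<1000$. This proves
Proposition~\ref{prop:upper}.\qed

\subsection{Proof of Proposition~\ref{prop:cube}}

Giving the value $1$ to every string that arrives keeps both norms below the number of strings. This is wasteful at
nodes where a norm takes a maximum. At such a node we can enlarge the values below one child in proportion to the number of
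strings below the other. The next lemma bounds the price of doing this online.

\begin{lemma}\label{lem:abel}
Let $\|\cdot\|$ be $\nodd\cdot$ or $\nev\cdot$. Let $f_1,\dots,f_a$ be nonnegative functions with
$\|f_1+\dots+f_j\|\le N_j$ for all $j$, and let $N_0=0$. If $\lambda_1\ge\dots\ge\lambda_a$ and $0\le\mu_j\le\lambda_j$, then
\[
 \Big\|\sum_j\mu_jf_j\Big\|\le\sum_j\lambda_j(N_j-N_{j-1}).
\]
\end{lemma}

\begin{proof}
The norm is monotone, so we may replace $\mu_j$ by $\lambda_j$. With $\lambda_{a+1}=0$ we have
$\sum_j\lambda_jf_j=\sum_j(\lambda_j-\lambda_{j+1})(f_1+\dots+f_j)$. Apply the triangle inequality.
\end{proof}

Let $\kappa=31/30$. We need the inequality
\begin{equation}\label{eq:integral}
 \int_0^a(1+b/s)^{1/3}\,ds\le\kappa(a+b)\qquad(a,b\ge0).
\end{equation}
It is clear for $b=0$, and by scaling we may assume $b=1$. The left side minus $\kappa a$ is at most
\[
 \int_0^\infty\max\big(0,(1+1/s)^{1/3}-\kappa\big)\,ds=\int_\kappa^\infty\frac{dy}{y^3-1}
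 =\frac{\ln2791}6-\frac1{\sqrt3}\arctan\frac{15\sqrt3}{46}.
\]
Since $\ln2791<7.94$ and the arctangent exceeds $0.51$, this is less than $1.03<\kappa$. So \eqref{eq:integral} holds.

Let $m(v)$ be the current number of arrived strings that extend $v$. When $x$ arrives, we update these counts and put
\begin{equation}\label{eq:z}
 z_i=\frac{m(x_{1\dots i})}{m(x_{1\dots i-1})}\qquad(1\le i\le n).
\end{equation}
Then we set
\[
 f(x)=\prod_{i\text{ even}}\frac1{\kappa z_i^{1/3}},\qquad g(x)=\prod_{i\text{ odd}}\frac1{\kappa z_i^{1/3}} .
\]
If $x$ is the $t$-th string, then $\prod_iz_i=1/t$, so $f(x)g(x)$ has the required value.

For a node $v$ and an arrived string $x$ that extends $v$, let $f_v(x)$ be the product of the factors of $f(x)$ with
$i>|v|$. We show, from the leaves to the root, that at all times the odd norm of $f_v$ on the subtree of $v$ is at most
$m(v)$. This is clear for leaves. If the odd player moves at $v$, no factor is added, and both the norms and the counts
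of the children add up.

If the even player moves at $v$, the norm is a maximum, so it suffices to consider one child $u$. Let $a=m(u)$ and
$b=m(v)-a$. When the $j$-th string that extends $u$ arrived, its ratio at this level was at least $j/(j+b)$. So its new
factor is at most $\lambda_j=(1+b/j)^{1/3}/\kappa$. By Lemma~\ref{lem:abel} with $N_j=j$ and by~\eqref{eq:integral}, the
norm on the subtree of $u$ is at most $\sum_{j\le a}\lambda_j\le a+b=m(v)$. The argument for $g$ is symmetric.\qed

\appendix
\section{Larger alphabets: proof of Theorem~\ref{th:alphabet}}

Let
\[
 \Gamma(n)=\max_{K\le q^n}\ \log\frac{D(n,K)^2}{4K}.
\]
By Proposition~\ref{prop:game}, $G_q(n)=\Gamma(n)+O(\log n)$.

\paragraph{The limit exists.}
Take optimal random plays for $(n,K)$ and for $(n',K')$. Attach an independent copy of the second one below each string
in $\Sigma^n$, with the players exchanged if $n$ is odd, and multiply the measures along paths. Run the first play.
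Whenever it names a string, run the copy below that string to its end before continuing. This is a random play of $KK'$
strings. By independence, the weights multiply, and so do the expected sums of their square roots.
Proposition~\ref{prop:dual} gives $\Gamma(n+n')\ge\Gamma(n)+\Gamma(n')$. Since $0\le\Gamma(n)\le n\log q$, the ratio
$\Gamma(n)/n$ converges by Fekete's lemma.

\paragraph{Upper bound.}
Let $q\ge3$ and $\theta=1/(\sqrt q\ln q)$. When $x$ arrives, define $z_i$ by~\eqref{eq:z}, and put
\[
 \mu_i=\max(\sqrt{z_i},\theta),\qquad f(x)=\prod_{i\text{ odd}}\mu_i\prod_{i\text{ even}}\mu_i^{-1},\qquad g(x)=1/f(x).
\]
Thus, at each node, the function of the player who moves is multiplied by $\mu_i$, and the other function is divided by
$\mu_i$. Define $f_v$ and $g_v$ from the factors with $i>|v|$, as before. We show by induction on $d=n-|v|$ that, on the
subtree of $v$, the mover's function has norm at most $a_d\sqrt{m(v)}$ and the other has norm at most $b_d\sqrt{m(v)}$. Here
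\[
 a_0=b_0=1,\qquad a_{d+1}=(2+1/\ln q)\,b_d,\qquad b_{d+1}=(1+\ln(1/\theta))\,a_d .
\]
Let $|v|=n-d-1$, $m=m(v)$ and $\Delta_j=\sqrt j-\sqrt{j-1}$. Fix a child $u$ of $v$. Suppose that the $j$-th string
extending $u$ was the $t_j$-th string extending $v$, so its ratio is $j/t_j$. All indices below range up to $m(u)$.

For the player who does not move at $v$, the $j$-th factor is at most $\min(\sqrt{m/j},1/\theta)$. By
Lemma~\ref{lem:abel}, the norm below $u$ is at most
\[
 a_d\sum_j\min\big(\sqrt{m/j},1/\theta\big)\Delta_j\le a_d\int_0^{\sqrt m}\min\big(\sqrt m/y,1/\theta\big)\,dy=b_{d+1}\sqrt m .
\]
This player takes the maximum over children, so the bound holds at $v$.

For the mover, the $j$-th factor is at most
\[
 \lambda_j=\theta+\sqrt{j/t_j}+\sum_{l>j}\Delta_l/\sqrt{t_l}.
\]
This sequence is nonincreasing, because $t_j$ increases. Since $\Delta_j(\sqrt j+\sqrt{j-1})=1$, we have
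$\sum_j\lambda_j\Delta_j=\theta\sqrt{m(u)}+\sum_j1/\sqrt{t_j}$. Apply Lemma~\ref{lem:abel} and sum over the $q$ children.
Each number in $\{1,\dots,m\}$ occurs once as a $t_j$, so the norm at $v$ is at most
$b_d(\theta\sqrt{qm}+2\sqrt m)=a_{d+1}\sqrt m$. This completes the induction.

After multiplying $f$ and dividing $g$ by a suitable constant, we obtain $D(n,K)\le2\sqrt{a_nb_nK}$. Therefore
\[
 2^{\gamma_q}\le(2+1/\ln q)\big(1+\tfrac12\ln q+\ln\ln q\big)=\ln q+O(\ln\ln q).
\]

\paragraph{Lower bound.}
We construct a random play in which every letter has two parts. One part guesses a hidden value, and the wrong guesses
are eliminated in rounds. The other part guesses the round in which the previous letter is eliminated.

Let $q$ be large and $c=\lceil\ln q\rceil$. Put $s_0=c$ and $s_t=s_{t-1}+\lfloor s_{t-1}/c\rfloor$, so that
\[
 1+\frac1{2c}\le\frac{s_t}{s_{t-1}}\le1+\frac1c .
\]
Let $T$ be maximal with $(T+1)s_T\le q$, and let $R=s_T$. Then $T=O(\ln^2q)$ and $R>q/(2T+4)$. Hence
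\[
 H:=\sum_{t=1}^T\frac{s_t-s_{t-1}}{s_t}\ \ge\ \frac c{c+1}\ln\frac Rc\ \ge\ \ln q-O(\ln\ln q).
\]

We use as letters the pairs $(r,a)$ with $0\le r\le T$ and $1\le a\le R$. For every string $v$ of length less than $n$
and every $r$, choose an independent uniformly random permutation $\pi_{v,r}$ of $\{1,\dots,R\}$. The string $v(r,a)$ has
\emph{class} $t\ge1$ if $s_{t-1}<\pi_{v,r}(a)\le s_t$, and class $0$ otherwise. The root has class $0$. The
\emph{answer} at $v$ is the letter $(r,a)$ such that $r$ is the class of $v$ and $\pi_{v,r}(a)=1$. At strings that contain
unused letters, fix the answer arbitrarily. Let $A(x)=1$ if every letter of $x$ in an odd position is the answer at the
preceding prefix, and $A(x)=0$ otherwise. Define $B$ likewise for even positions. Then $A$ is an odd measure and $B$ is an
even measure.

The strings and the filtration are produced by the following procedure, started at the root with $r=0$.
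\begin{quote}
$\mathrm{Visit}(v,r)$. If $|v|=n-1$, name the $R$ strings $v(r,a)$. Otherwise, perform rounds $t=T,\dots,1$. In round
$t$, first call $\mathrm{Visit}(v(r,a),t)$ for each of the $s_t$ values $a$ with $\pi_{v,r}(a)\le s_t$. Then disclose
which of these values have $\pi_{v,r}(a)>s_{t-1}$.
\end{quote}
The procedure uses only disclosed information. No pair $(v,r)$ is visited twice, so no string is named twice.

Consider the moment at which $x=(r_1,a_1)\dots(r_n,a_n)$ is named, and write $\pi_i=\pi_{x_{1\dots i-1},r_i}$. Given the
disclosed information, these permutations are independent, and $\pi_n$ is uniform. For $i<n$, the value $\pi_i(a_i)$ is
uniform in $\{1,\dots,s_t\}$, where $t=r_{i+1}$. So it equals $1$ with probability $1/s_t$, and $x_{1\dots i}$ has class
$t$ with probability $(s_t-s_{t-1})/s_t$. Whether the $i$-th letter is the answer depends only on $\pi_{i-1}$ and $\pi_i$.
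These events are therefore independent for positions of equal parity, and the weight of $x$ is
\[
 \frac1R\prod_{i=2}^n\frac{s_{r_i}-s_{r_i-1}}{s_{r_i}^2}.
\]
Exactly $R\prod_{i\ge2}s_{r_i}$ strings are named for each choice of $r_2,\dots,r_n$ in $\{1,\dots,T\}$. So the weights sum
to $H^{n-1}$. Moreover, the sequence of weights is not random.

All weights lie in $[q^{-2n},1]$. Hence, for some $w$, the weights in $(w,2w]$ sum to $\Omega(H^{n-1}/n)$. Keep only the
corresponding strings, and let $K$ be their number. Proposition~\ref{prop:dual} gives $D(n,K)\ge2K\sqrt w$, so
\[
 \frac{D(n,K)^2}{4K}\ge Kw=\Omega(H^{n-1}/n).
\]
Thus $2^{\gamma_q}\ge H\ge\ln q-O(\ln\ln q)$.\qed

\begin{thebibliography}{9}
\bibitem{BL} G.~Barmpalias and L.~Liu. Aspects of Muchnik's paradox in restricted betting. arXiv:2201.07007.
\bibitem{Bauwens} B.~Bauwens. Asymmetry of the Kolmogorov complexity of online predicting odd and even bits.
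In \emph{STACS 2014}, LIPIcs 25, 125--136. Full version: arXiv:1307.4007.
\bibitem{BM} B.~Bauwens and M.~Marchenko. Space-bounded online Kolmogorov complexity is additive. arXiv:2502.02777.
\bibitem{CSVV} A.~Chernov, A.~Shen, N.~Vereshchagin and V.~Vovk. On-line probability, complexity and randomness.
In \emph{Algorithmic Learning Theory (ALT 2008)}, 138--153.
\bibitem{KMPS} T.~Kesselheim, M.~Molinaro, K.~Patton and S.~Singla. Online algorithms via minimax and posterior
matching. arXiv:2608.01616.
\bibitem{Muchnik} An.~Muchnik. Algorithmic randomness and splitting of supermartingales. arXiv:0807.3156.
\bibitem{Qiu} Y.~Qiu. On the UMD constants for a class of iterated $L_p(L_q)$ spaces. arXiv:1112.0739.
\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.
\end{thebibliography}

\end{document}
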